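\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gZ}{g_{\Z}}
\newcommand{\galg}{g_{\mathrm{alg}}}

\title{A note on parallel surfaces and the $\Z$-slice genus of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feller, Miller and Pinz\'on-Caicedo proved that the $\Z$-slice genus of a satellite knot $P(K)$ is at most the sum of the $\Z$-slice genera of $P(U)$ and $K$. We give a short proof directly from the definition. The satellite bounds a surface made from a surface for $P(U)$ and parallel copies of a surface for $K$, and one application of the disc embedding theorem compresses all of these copies but one. No Seifert matrices, Blanchfield pairings or algebraic characterizations of the $\Z$-slice genus are needed. The same proof works for patterns with several components.
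\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a pattern of winding number $w$, let $K$ be a knot, and let $U$ be the unknot. The natural way to span the satellite $P(K)$ by a surface is to use parallel copies of a surface for $K$. In dimension three one has to pay for $|w|$ such copies, by Schubert's formula for the Seifert genus~\cite{Sch}. The same can happen for smooth surfaces in the $4$-ball: the $(n,1)$-cable of the right-handed trefoil has smooth $4$-genus $n$; see~\cite{Hom}. Feller, Miller and Pinz\'on-Caicedo~\cite{FMP} discovered that for locally flat surfaces whose complements have cyclic fundamental group, one pays for at most one copy. This note gives a direct geometric reason.

\subsection*{Main result: a direct proof of the satellite inequality}
The \emph{$\Z$-slice genus} $\gZ(L)$ of an oriented link $L\subset S^3$ is the least genus of a connected, oriented, locally flat surface $\Sigma\subset B^4$ with $\partial\Sigma=L$ and $\pi_1(B^4\setminus\Sigma)\cong\Z$.

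\begin{thm}\label{thm:main}
Every pattern $P$ and every knot $K$ satisfy
\[\gZ(P(K))\leq\gZ(P(U))+\gZ(K).\]
The pattern may have any number of components.
\end{thm}

For connected patterns this is the main theorem of~\cite{FMP}, their Theorem~1.2. The case of several components is left open in the 2019 version of that paper.

Besides the basic tools for topological $4$-manifolds, our only input is the disc embedding theorem for the fundamental group $\Z$. Some input of this kind is unavoidable, since the cables of the trefoil violate the smooth version of the inequality.

\subsection*{Outline of Proof of Theorem~\ref{thm:main}}
Take a surface $G$ for $P(U)$ and a surface $F$ for $K$, and attach to $G$ some number $m$ of parallel sheets, each a copy of $F$. The result bounds $P(K)$, and its complement has fundamental group $\Z$. Let $a,b$ be a dual pair of curves on $F$. The copy of $b$ in the $j$th sheet bounds an immersed disc. This disc meets the torus $a\times\ell$ exactly once, where $\ell$ is a meridian of that sheet. To embed the disc we need a dual sphere, and the torus does not provide one because $\ell$ is essential in the complement.

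The main idea is to \emph{let $\ell$ also wind once around the last sheet, so that its total linking number is zero}. The torus then lifts to the universal cover, where it is homologous to a sphere. All intersection numbers among these spheres vanish, because $a$ can be pushed off itself. After a correction of framings, the disc embedding theorem compresses every sheet except the last.

\medskip
We close the introduction by relating this argument to earlier work.

\subsection*{The algebraic perspective}
We know of three earlier proofs. The original one~\cite{FMP} bounds the algebraic genus $\galg$ of~\cite{FL18} by a block matrix computation. McCoy~\cite{McC} bounds $\galg$ using null-homologous twists. The third, indicated in~\cite{FMP} and written out in~\cite{FL24}, uses the formula of Livingston and Melvin~\cite{LM} for the Blanchfield pairing of a satellite.

Each of these reaches $\gZ$ through the theorem of Feller and Lewark~\cite[Theorem~1.1]{FL24}, which characterizes $\gZ$ algebraically and shows that $\gZ=\galg$ for knots. Granting that theorem, the third proof takes only a few lines. However, the proof of that theorem combines a computation of the Blanchfield pairing from a $4$-manifold, Wall's non-additivity theorem, the work of Borodzik and Friedl on algebraic unknotting~\cite{BF}, and the sliceness of knots with Alexander polynomial one, which itself rests on the disc embedding theorem. We bypass this whole chain, and with it the restriction to knots.

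The algebraic approach has a by-product that we do not reprove. For $w=0$ and $|w|=1$, it identifies the S-equivalence class of $P(K)$ with that of $P(U)$ and $P(U)\#K$, respectively, so that the corresponding $\Z$-slice genera agree~\cite{FMP}.

\subsection*{The ambient surgery perspective}
Compressing a surface by a single use of the disc embedding theorem is the method of Garoufalidis and Teichner~\cite[Appendix]{GT}, who slice knots with Alexander polynomial one in this way. Lemma~\ref{lem:compress} below is a version of their method, and the parity that appears in it is the familiar one from~\cite{FK}. Garoufalidis and Teichner verify the hypotheses of the disc embedding theorem by means of a Seifert matrix. Our contribution is the choice of tori, for which the hypotheses hold by inspection. These tori can be regarded as a geometric counterpart of the differences of parallel curves that occur in the change of basis in~\cite{FMP}.

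\section{Definitions and main result for \texorpdfstring{$\Z$}{Z}-surfaces}

Surfaces in $B^4$ are compact, connected, oriented, properly embedded and locally flat, and $g(\Sigma)$ denotes the genus of $\Sigma$. We use the existence of tubular neighborhoods and general position for surfaces in topological $4$-manifolds; see \cite[Sections~9.3 and~9.5]{FQ} and \cite[Section~1]{PRT}. We round corners and make immersions generic without comment.

\begin{definition}
A \emph{$\Z$-surface} for a link $L$ is a surface $\Sigma\subset B^4$ with $\partial\Sigma=L$ and $\pi_1(B^4\setminus\Sigma)\cong\Z$.
\end{definition}

For any surface, Alexander duality shows that $H_1(B^4\setminus\Sigma)$ is infinite cyclic and generated by a meridian. So $\Sigma$ is a $\Z$-surface as soon as $\pi_1(B^4\setminus\Sigma)$ is cyclic.

\begin{definition}
Fix a point $q\in\partial D^2$. A \emph{pattern} is an oriented link $P$ in the interior of $S^1\times D^2$. Identify $S^1\times D^2$ with a tubular neighborhood of $K$, respecting orientations, so that $S^1\times\{q\}$ becomes the $0$-framed longitude. The image of $P$ is the \emph{satellite} $P(K)$.
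\end{definition}

\begin{definition}
Let $W$ be the exterior of a surface $\Sigma$, so that $\Sigma\times S^1\subset\partial W$. A \emph{cap} for a simple closed curve $c\subset\Sigma$ is a generically immersed disc $f$ in $W$ whose boundary is a section of $c\times S^1\to c$. The direction of the circle fibers is a normal vector field to $f$ along $\partial f$. Let $e(f)\in\Z$ be the obstruction to extending it to a nowhere zero normal field on $f$. The cap is \emph{even} or \emph{odd} according to the parity of $e(f)$.
\end{definition}

We write $\lambda$ for the equivariant intersection number. It takes values in $\Z[\pi_1(W)]$ and depends only on (relative) homology classes in the universal cover $\widetilde W$. We need the following case of Freedman's disc embedding theorem.

\begin{thm}[{\cite[Theorem~5.1A]{FQ}, \cite[Theorem~A]{PRT}}]\label{thm:det}
Let $W$ be a connected oriented $4$-manifold with $\pi_1(W)\cong\Z$. Let $f_1,\dots,f_k$ be generically immersed discs in $W$ whose boundaries are disjointly embedded in $\partial W$. Suppose that $S_1,\dots,S_k\in\pi_2(W)$ satisfy $\lambda(f_r,S_s)=\delta_{rs}$ and $\lambda(S_r,S_s)=0$ for all $r,s$. Then there are disjoint locally flat embedded discs $\bar f_1,\dots,\bar f_k$ in $W$, with the same framed boundaries as $f_1,\dots,f_k$, whose removal does not change $\pi_1(W)$.
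\end{thm}

The general statement also requires the reduced self-intersection numbers of the $S_r$ to vanish, which here follows from $\lambda(S_r,S_r)=0$. The assertion about $\pi_1(W)$ comes from the geometrically dual spheres in its conclusion. Both points are recorded in \cite[Section~1.1]{PRT}.

\subsection*{Main result about $\Z$-surfaces for satellites}

\begin{prop}\label{prop:main}
If $G$ is a $\Z$-surface for $P(U)$ and $F$ is a $\Z$-surface for $K$, then $P(K)$ has a $\Z$-surface of genus $g(G)+g(F)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:main} with $G$ and $F$ of least genus.
\end{proof}

To prove the proposition, we first put Theorem~\ref{thm:det} in a form that can be checked by counting intersection points.

\begin{lemma}\label{lem:compress}
Let $\Sigma$ be a $\Z$-surface with exterior $W$. Let $c_1,\dots,c_k\subset\Sigma$ be disjoint simple closed curves whose union has connected complement, and let $f_1,\dots,f_k$ be even caps for them. Suppose that there are maps $T_1,\dots,T_k\colon S^1\times S^1\to W$ such that
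\begin{enumerate}[label=\textup{(\alph*)}]
\item each $T_r$ is trivial on fundamental groups;
\item for all $r,s$, including $r=s$, the map $T_r$ is homotopic to one that misses $T_s$;
\item $f_r$ meets $T_r$ in one transverse point and misses $T_s$ for $s\neq r$.
\end{enumerate}
Then $\partial\Sigma$ has a $\Z$-surface of genus $g(\Sigma)-k$.
\end{lemma}

\begin{proof}
By (a), $T_r$ lifts to $\widetilde W$ and so defines a class $S_r\in H_2(\widetilde W)\cong\pi_2(W)$. By (b), $\lambda(S_r,S_s)=0$. By (c), $\lambda(f_r,S_s)=\delta_{rs}$ for suitable lifts and orientations. Adding a local kink to a cap changes $e$ by $\pm2$ and preserves its homotopy class, so we may assume that $e(f_r)=0$. Theorem~\ref{thm:det} now gives disjoint embedded caps with $e=0$ whose complement in $W$ has fundamental group $\Z$.

Extend these caps radially to the curves $c_r$. Since $e=0$, they thicken to disjoint $3$-dimensional handles $D^2\times[-1,1]$, which meet $\Sigma$ exactly in annular neighborhoods $S^1\times[-1,1]$ of the $c_r$. Replacing each annulus by $D^2\times\{\pm1\}$ gives a connected surface $\Sigma'$ of genus $g(\Sigma)-k$ with the same boundary.

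The union of $\Sigma$ and the handles collapses both to $\Sigma\cup(\text{cores})$ and to $\Sigma'\cup(\text{cocores})$. Hence the complement of $\Sigma'\cup(\text{cocores})$ has fundamental group $\Z$. The cocores are arcs, so every loop in $B^4\setminus\Sigma'$ can be pushed off them. Thus $\pi_1(B^4\setminus\Sigma')$ is cyclic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $g=g(F)$. Let $F\times D^2$ be a tubular neighborhood of $F$, and let $X$ be the exterior of $F$. After changing the trivialization by a map $F\to S^1$, we may assume that the inclusion $F\times\{q\}\to X$ is trivial on $H_1$, and hence on $\pi_1$. The curve $K\times\{q\}$ is the $0$-framed longitude, because it bounds a surface disjoint from $F$.

\medskip
\noindent\textbf{Step 1: the parallel surface.}
Cut $F$ along a proper arc $I$ into a disc $D$ and a surface $F_0$ of genus $g$. Then $B=D\times D^2$ is a $4$-ball, and $\partial D\times D^2$ is an unknotted, $0$-framed solid torus in $\partial B$. Place $P$ in this solid torus so that it meets $I\times D^2$ in the strands $I\times\{p_1,\dots,p_m\}$, for some $m\geq1$. As a link in $\partial B$ this is $P(U)$, so we may place $G$ in $B$ with this boundary, as a product near $\partial B$. Set
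\[\Sigma=G\cup\bigl(F_0\times\{p_1,\dots,p_m\}\bigr)\subset F\times D^2\subset B^4.\]
Each sheet $F_0\times\{p_j\}$ is attached to $G$ along one arc. So the orientation of $G$ extends over $\Sigma$, and $g(\Sigma)=g(G)+mg$. The boundary of $\Sigma$ is obtained from $P$ by rerouting the $m$ strands over $I$ along $K\cap F_0$, so it is $P(K)$.

Let $Q$ be $D^2$ with small open discs about $p_1,\dots,p_m$ removed, and let $Y$ be the exterior of $G$ in $B$. The exterior of $\Sigma$ is
\[W=Y\cup(F_0\times Q)\cup X,\]
glued along the connected sets $I\times Q$ and $F\times S^1$. By van Kampen's theorem, the groups of the three pieces generate $\pi_1(W)$. Loops in $F_0\times\{q\}$ are null-homotopic in $X$. Loops in $Q$, among them the generator $\partial D^2$ of $\pi_1(X)$, already lie in $I\times Q\subset Y$. So $\pi_1(Y)\cong\Z$ surjects onto $\pi_1(W)$, and $\Sigma$ is a $\Z$-surface.

It remains to apply Lemma~\ref{lem:compress} to $(m-1)g$ curves on $\Sigma$.

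\medskip
\noindent\textbf{Step 2: caps and tori.}
Choose simple closed curves $a_1,b_1,\dots,a_g,b_g$ in the interior of $F_0$ that are disjoint, except that $a_i$ crosses $b_i$ once. For each of these curves $c$, the loop $c\times\{q\}$ is null-homotopic in $X$, so it bounds a cap $\Delta(c)\subset X$. Call $c$ even or odd according to the parity of this cap. Choose arcs $\alpha_1,\dots,\alpha_m\subset Q$, disjoint except at $q$, where $\alpha_j$ runs from the hole about $p_j$ to $q$. Then
\[\Delta_j(c)=(c\times\alpha_j)\cup\Delta(c)\subset W\]
is a cap for $c\times\{p_j\}\subset\Sigma$. It has the same parity as $c$, because a vector field in $Q$ transverse to $\alpha_j$ gives a normal field on $c\times\alpha_j$ that joins the fiber directions at its two ends.

For $j<m$, let $\ell_j$ be a loop in the interior of $Q$ that goes once around the $j$th hole and once around the $m$th hole, the two circles being joined by a path that avoids all the arcs. Each circle is a meridian of $\Sigma$ and so generates $\pi_1(W)\cong\Z$. We can therefore choose the direction of the second circle so that $\ell_j$ is null-homotopic in $W$. Note that $\ell_j$ crosses $\alpha_j$ once and misses $\alpha_n$ for $n\neq j,m$. Define
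\[T_{ij}=a_i\times\ell_j\colon S^1\times S^1\to F_0\times Q\qquad(1\leq i\leq g,\ 1\leq j<m).\]

We check the three conditions of Lemma~\ref{lem:compress} for these tori and the caps $\Delta_j(b_i)$ with $j<m$. Condition~(a) holds because both $a_i$ and $\ell_j$ are null-homotopic in $W$. For~(b), move $a_i$ to a parallel curve in $F_0$; this moves $T_{ij}$ off all the tori, itself included. For~(c), the tori miss $X$, so
\[\Delta_j(b_i)\cap T_{rs}=(b_i\cap a_r)\times(\alpha_j\cap\ell_s).\]
This is one transverse point if $(i,j)=(r,s)$, and is empty otherwise.

\medskip
\noindent\textbf{Step 3: parity.}
We still have to make the caps even. By exchanging the names of $a_i$ and $b_i$ at the start of Step~2 where necessary, we may assume that $a_i$ is odd whenever $b_i$ is odd.

The curves $b_i\times\{p_j\}$ with $j<m$, together with the curves $a_i\times\{p_m\}$, are disjoint and have connected complement in $\Sigma$. Sliding one of them over another preserves both properties. For each odd $b_i$ and each $j<m$ in turn, slide $b_i\times\{p_j\}$ over $a_i\times\{p_m\}$. That is, replace it by its band sum in $\Sigma$ with a parallel curve $a_i'\times\{p_m\}$.

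The curve $a_i'\times\{p_m\}$ has an odd cap $\Delta_m(a_i')$, obtained by carrying $\Delta_m(a_i)$ along the isotopy from $a_i$ to $a_i'$. Lift the band to $\Sigma\times S^1$, push it slightly into $W$, and use it to join $\Delta_j(b_i)$ to $\Delta_m(a_i')$. This gives a cap for the new curve. The fiber direction is normal to the band, so the obstructions $e$ add, and the new cap is even. The band misses the tori because it lies near $\partial W$, and $\Delta_m(a_i')$ misses them because $a_i'$ misses every $a_r$. So~(c) still holds.

Lemma~\ref{lem:compress} now gives a $\Z$-surface for $P(K)$ of genus $g(G)+mg-(m-1)g=g(G)+g(F)$.
\end{proof}

We finish with the smallest case in which something has to be compressed.

\begin{example}[The $(2,1)$-cable of the trefoil]
Let $G$ be a disc and let $F$ be a pushed-in genus one Seifert surface for the trefoil. Then $m=2$, and $\Sigma$ has genus two. The two sheets are oriented in the same way, so $\ell_1$ is homotopic to the figure eight in Figure~\ref{fig:Q}. The parity of a curve on $F$ is that of its Seifert self-linking number, so $a_1$ and $b_1$ are both odd and Step~3 is needed. We compress along the band sum of $b_1$ in the first sheet and $a_1$ in the second, using the dual torus $a_1\times\ell_1$. The result is a $\Z$-surface of genus one.
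\end{example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.85]
\draw (0,0) circle (2);
\draw[fill=gray!30] (-.9,0) circle (.2);
\draw[fill=gray!30] (.9,0) circle (.2);
\draw (-.9,-.2) -- (0,-2) node[pos=.55,left]{$\alpha_1$};
\draw (.9,-.2) -- (0,-2) node[pos=.55,right]{$\alpha_2$};
\draw[thick,domain=0:360,samples=120,smooth,variable=\s]
  plot ({1.5*cos(\s)},{.6*sin(2*\s)});
\node at (0,.75) {$\ell_1$};
\fill (0,-2) circle (.05);
\node[below] at (0,-2) {$q$};
\end{tikzpicture}
\caption{The fiber $Q$ for the $(2,1)$-cable. The loop $\ell_1$ crosses $\alpha_1$ once and has linking number zero with the union of the two sheets.}\label{fig:Q}
\end{figure}

\end{document}
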